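\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\mc}{\mathcal}
\newcommand{\mbb}{\mathbb}
\newcommand{\HT}{\mathrm{HT}}
\newcommand{\HTtr}{\mathrm{HT}^{tr}}
\newcommand{\HTseq}{\mathrm{HT}^{seq}}
\newcommand{\GO}{\mathrm{GO}}
\newcommand{\DC}{\mathrm{DC}}
\newcommand{\ACWO}{\mathrm{AC}_{\mathrm{WO}}}
\newcommand{\cone}{{\downarrow}}

\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\fix}{fix}
\DeclareMathOperator{\Err}{Err}
\DeclareMathOperator{\rk}{rk}

\title{Choice and the Hardin-Taylor Theorem}
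\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{03E25, 03E35}

\begin{document}

\begin{abstract}
We determine whether the prediction theorem of Hardin and Taylor and the hat theorem of Gabay and O'Connor imply the Axiom of Choice.
Over ZF, the Hardin-Taylor Theorem for partial orders is equivalent to the Axiom of Choice, already for two colors.
Its restriction to linear orders is strictly weaker, and so is the Gabay-O'Connor Theorem.
For each regular $\kappa$, both hold for all sets of agents and colors in a model of $\mathrm{ZF}+\DC_{<\kappa}$ in which the reals cannot be well-ordered and choice for pairs fails.
\end{abstract}

\maketitle

\section{Introduction}

The Hardin-Taylor Theorem \cite{HT08a} says that the present value of an arbitrary function can nearly always be guessed from its earlier values.
Given a partial order $T$ and a set $K$ of colors, there is one rule for guessing $v(t)$ from the values of $v$ below $t$ such that, for every $v:T\to K$, the set of points where the guess is wrong is well-founded.
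When $T$ is the real line, this leaves only countably many wrong guesses.
A companion result is the Gabay-O'Connor Theorem (see \cite{HT08b}), whose idea goes back to a problem of Galvin \cite{Galvin65}:
If each of a set of agents sees every hat except their own, then the agents have a strategy under which all but finitely many of them name their own color.
Predictors have since been studied on topological spaces \cite{HT09} and for agents who do not know their position in time \cite{BV16}.
The monograph \cite{HT13} gives a general account of the subject.

The usual proofs of both theorems apply the Axiom of Choice, AC, to the set of all colorings.
Some choice is unavoidable.
Hardin and Taylor showed in \cite{HT08b} that the Gabay-O'Connor Theorem fails for countably many agents and two colors if Dependent Choice, DC, holds and all sets of reals have the Baire property.
The prediction theorem then fails as well.
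Geschke, Lubarsky and Rahn \cite{GLR15} compared strategies in a related countable game with ultrafilters and Vitali sets, and Serafin \cite{Serafin23} showed that such strategies yield neither.
Kada and Shizuma \cite{KS19} proved equivalences between several guessing protocols without AC, and Glazer \cite{Glazer22} found a box guessing game which can be won in ZF.

This work leaves open whether either theorem, asserted for all sets of agents and colors, is as strong as AC.
We know of no earlier answer, over ZF or over $\mathrm{ZF}+\DC$.
Here we settle the question for both theorems and over both base theories.
The answer for the prediction theorem turns out to depend on whether the past of each agent is linearly ordered.

Section \ref{sec.defs} fixes terminology and proves two lemmas which extract canonical objects from families of finite sets.
In Section \ref{sec.AC} we show that the Hardin-Taylor Theorem for partial orders and two colors implies AC (Theorem \ref{thm.AC}).
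It follows that the topological prediction theorem of \cite{HT09} is also equivalent to AC.

Section \ref{sec.frames} constructs, for each regular $\kappa$, a symmetric extension whose supports are the finitely generated initial segments of a generic well-founded order.
Its main property, the Interpolation Theorem, is established there.
Section \ref{sec.model} uses it to prove Theorem \ref{thm.model}:
The Gabay-O'Connor Theorem, the Hardin-Taylor Theorem for all linear orders and trees, and $\DC_{<\kappa}$ together imply neither a well-ordering of the reals nor choice for pairs.
We also show there that the theorem for partial orders no longer implies AC if well-foundedness is weakened to the absence of infinite descending sequences.

Section \ref{sec.WO} shows that choice for well-ordered families cannot be added to Theorem \ref{thm.model}, whichever symmetric extension of a model of ZFC is used.
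Some remaining questions are collected in Section \ref{sec.open}.

%%%%%%%%%%%%%%%%%%%%

\section{Basic Definitions}\label{sec.defs}

We work in ZF, except when discussing the ground model and its generic extension in Sections \ref{sec.frames} and \ref{sec.model}.
Partial orders are strict, and $T_{<t}$ denotes $\{s\in T:s<t\}$.
A subset of $T$ is \textit{well-founded} if each of its nonempty subsets has a minimal element.
We call $T$ a \textit{tree} if every $T_{<t}$ is linearly ordered.
Trees are not required to be well-founded, so every linear order is a tree.

\begin{definition}
Let $T$ be a partial order and $K$ a nonempty set.
A \textit{view} is a pair $(t,f)$ with $t\in T$ and $f:T_{<t}\to K$.
A \textit{predictor} is a function $P$ from the set of views into $K$.
Its \textit{error set} on a coloring $v:T\to K$ is
\begin{equation*}
\Err_P(v)=\{t\in T: P(t,v\restriction T_{<t})\ne v(t)\}.
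\end{equation*}
$\HT(T,K)$ is the statement that there is a predictor all of whose error sets are well-founded.
\end{definition}

We consider three forms of the Hardin-Taylor Theorem.

\begin{definition}
$\HT$ asserts $\HT(T,K)$ for all partial orders $T$ and all nonempty $K$.
$\HTtr$ asserts $\HT(T,K)$ for all trees $T$ and all nonempty $K$.
$\HTseq$ asserts that for all partial orders $T$ and all nonempty $K$, there is a predictor none of whose error sets contains a descending $\omega$-sequence.
\end{definition}

Clearly $\HT$ implies the other two, and $\HTseq$ is equivalent to $\HT$ under DC.

For $g,h\in K^X$, let $\Delta(g,h)=\{x\in X:g(x)\ne h(x)\}$.
We write $g=^*h$ if this set is finite, and we then call its size the \textit{distance} between $g$ and $h$.
The \textit{diameter} of a subset of $K^X$ refers to this distance.

\begin{definition}
$\GO$ is the following statement:
For every set $X$ and nonempty set $K$, there is a function $P$ such that for each $v\in K^X$,
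$$P(x,v\restriction (X\setminus\{x\}))=v(x)$$
for all but finitely many $x\in X$.
$\GO^+$ is the statement that for all such $X$ and $K$, there is a choice function on the set of $=^*$-classes of $K^X$.
\end{definition}

\begin{observation}\label{obs.GO}
$\GO^+$ implies $\GO$.
Each agent can determine the class of $v$, and guesses according to the chosen member of that class.
The same strategy shows that $\GO^+$ implies $\HT(\omega^*,K)$ for all $K$, where $\omega^*$ is $\omega$ with its order reversed.
\end{observation}

\textit{Multiple Choice}, MC, is the statement that for every family of nonempty sets, there is a function assigning to each member of the family a nonempty finite subset of it.

\begin{fact}[{\cite[Theorem 9.1]{Jech73}}]\label{fact.MC}
In ZF, MC implies AC.
\end{fact}

A \textit{transversal} of a family $\mc{D}$ is a subset of $\bigcup\mc{D}$ which meets every member of $\mc{D}$.
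If $\mc{D}$ has a finite transversal, let $\ker(\mc{D})$ be the union of its transversals of least size.
The next lemma is a standard count from the theory of hypergraphs; compare \cite{EL75}.

\begin{lemma}\label{lem.kernel}
Let $1\le n<\omega$, and let $\mc{D}$ be a family of sets of size at most $n$ which has a finite transversal.
Then $\ker(\mc{D})$ is a finite transversal of $\mc{D}$.
\end{lemma}

\begin{proof}
We show by induction on $k$ that if the least size of a transversal is $k$, then there are at most $n^k$ transversals of that size.
This is trivial for $k=0$.
If $k>0$, fix $D\in\mc{D}$.
A transversal of size $k$ contains some $x\in D$, and its other $k-1$ points form a transversal of least size for $\{D'\in\mc{D}:x\notin D'\}$.
The inductive hypothesis gives the bound $n\cdot n^{k-1}$.
\end{proof}

The second lemma assigns a center to each bounded set of colorings.
It is a definable counterpart of a theorem of Brailovsky, Pasechnik and Praeger \cite{BPP95}, by which a set at bounded distance from all its translates is close to an invariant set.

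\begin{lemma}\label{lem.center}
Let $k_0\in K$.
There is a function $z$, definable from $X$, $K$ and $k_0$, which assigns to each nonempty $U\subseteq K^X$ of finite diameter some $z(U)\in K^X$ such that $z(U)=^*h$ for all $h\in U$.
\end{lemma}

\begin{proof}
We define $z(U)$ by recursion on the diameter $d$ of $U$.
If $d=0$, let $z(U)$ be the only member of $U$.
Suppose $d>0$, and let $\mc{D}$ be the family of all $\Delta(g,h)$ such that $g,h\in U$ are at distance exactly $d$.

Suppose first that $\mc{D}$ has a finite transversal.
Let $U'$ be obtained by changing every member of $U$ to have value $k_0$ on the finite set $\ker(\mc{D})$.
No distance increases, and every distance which was $d$ decreases.
Thus $U'$ has diameter less than $d$, and we put $z(U)=z(U')$.

Now suppose that every finite subset of $X$ is disjoint from some member of $\mc{D}$.
For $g,g'\in U$ at distance $d$, call the partial function $g\cap g'$ a \textit{patch}, and call $\Delta(g,g')$ its \textit{hole}.
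We claim that patches $g\cap g'$ and $h\cap h'$ with disjoint holes $D$ and $D'$ are compatible.
At each point of $D$, the functions $h$ and $h'$ have a common value, and at least one of $g,g'$ differs from it.
So one of them, say $g$, differs from both $h$ and $h'$ on at least $d/2$ points of $D$.
In the same way, one of $h,h'$, say $h$, differs from both $g$ and $g'$ on at least $d/2$ points of $D'$.
Since $g$ and $h$ have distance at most $d$, they agree outside $D\cup D'$.
This proves the claim.

Hence the union of two patches with disjoint holes is a total function.
This function does not depend on the two patches.
Indeed, given two such pairs, take a third pair whose holes are disjoint from each other and from the four given holes.
The union of the third pair is total and is compatible with each of the four patches, so it extends all of them.
Let $z(U)$ be this common union.
It extends a patch, so it is at finite distance from the members of $U$.
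\end{proof}

%%%%%%%%%%%%%%%%%%%%

\section{Prediction on Partial Orders Implies Choice}\label{sec.AC}

In this section we recover AC from predictors with well-founded error sets.
Each agent will see that a hidden point lies in a certain finite set, and will have to guess which of two parts of that set contains it.
A minimal error produces a finite set which the predictor never rejects.
Such sets are analogous to the locking sequences of Blum and Blum \cite{BB75} in inductive inference.

The last item of the theorem is the topological form proved from AC in \cite{HT09}.
There, the \textit{deleted germ} of $v$ at $x$ is the class of all colorings which agree with $v$ on $O\setminus\{x\}$ for some neighborhood $O$ of $x$.
A set is \textit{scattered} if each of its nonempty subsets has an isolated point.

\begin{theorem}\label{thm.AC}
The following are equivalent in ZF.
\begin{enumerate}
\item AC.
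\item $\HT$.
\item $\HT(T,2)$ holds for every partial order $T$.
\item For every $T_0$ space $X$ and nonempty set $K$, there is a function guessing $v(x)$ from $x$ and the deleted germ of $v$ at $x$, whose set of errors is scattered for every $v\in K^X$.
\end{enumerate}
\end{theorem}

\begin{proof}
That (1) implies (4) is the theorem of \cite{HT09}.
For (4) implies (2), give $T$ the $T_0$ topology whose open sets are the downward closed sets.
The deleted germ of $v$ at $t$ amounts to $v\restriction T_{<t}$, and the isolated points of a subset of $T$ are its minimal elements.
Trivially (2) implies (3).

Assume (3), and let $X$ be any set.
By Fact \ref{fact.MC}, it is enough to assign a nonempty finite subset to each nonempty $Y\subseteq X$.

Let $T$ be the set of ordered pairs $(S_0,S_1)$ of disjoint nonempty finite subsets of $X$, and define
\begin{equation}
(S'_0,S'_1)<(S_0,S_1)\iff S_0\cup S_1\subseteq S'_i \mbox{ for some } i<2.
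\end{equation}
This relation is transitive and irreflexive.
Fix a predictor $P$ witnessing $\HT(T,2)$.
For $x\in X$, let $v_x:T\to 2$ be given by $v_x(S_0,S_1)=1$ if and only if $x\in S_1$.

Given $t=(S_0,S_1)$, define $f_t:T_{<t}\to 2$ by letting $f_t(S'_0,S'_1)$ be the unique $i$ such that $S_0\cup S_1\subseteq S'_i$.
Then $v_x\restriction T_{<t}=f_t$ for every $x\in S_0\cup S_1$.
Let
$$R(t)=S_{1-P(t,f_t)}$$
be the side of $t$ which the predictor rejects.
It follows that
\begin{equation}\label{eq.reject}
x\in R(t)\ \Longrightarrow\ t\in\Err_P(v_x).
\end{equation}

Fix a nonempty $Y\subseteq X$, and let $T_Y$ be the set of members of $T$ with both sides contained in $Y$.
Call a nonempty finite $F\subseteq Y$ \textit{locked} if there is no $t\in T_Y$ with $F\subseteq R(t)$.

First we show that a locked set exists.
Take any $x\in Y$, and let $Z=\{t\in T_Y:x\in R(t)\}$.
If $Z$ is empty, then $\{x\}$ is locked.
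Otherwise, by (\ref{eq.reject}), $Z$ has a minimal element $t=(S_0,S_1)$.
Let $F=S_0\cup S_1$, so that $x\in F$.
If $t'\in T_Y$ and $F\subseteq R(t')$, then $t'<t$ and $t'\in Z$, contrary to minimality.
So $F$ is locked.

Next, any two locked sets intersect.
If $F_0$ and $F_1$ were disjoint locked sets, then $t=(F_0,F_1)$ would belong to $T_Y$, and $R(t)$ would be one of them.

Let $\mc{D}_Y$ be the family of locked subsets of $Y$ of least size.
It is nonempty, and each of its members is a finite transversal of it.
By Lemma \ref{lem.kernel}, $\ker(\mc{D}_Y)$ is a nonempty finite subset of $Y$.
The map $Y\mapsto\ker(\mc{D}_Y)$ is defined from $X$ and $P$, so MC holds.
\end{proof}

\begin{remark}
In set theory with atoms, where MC is weaker than AC, the proof shows that $\HT$ implies MC.
The converse also holds there.
Under MC, the set $K^T$ is the union of a well-ordered sequence of finite sets $H_\xi$.
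Given a view $(t,f)$, take the least $\xi$ such that $H_\xi$ contains an extension of $f$.
Guess the common value at $t$ of the extensions of $f$ in $H_\xi$ if there is one, and a fixed color otherwise.
Let $j$ be the number of members of $H_\xi$ which do not extend $f$.
The pair $(\xi,j)$ increases strictly, in the lexicographic order, along any error set.
\end{remark}

%%%%%%%%%%%%%%%%%%%%

\section{Generic Frames}\label{sec.frames}

This section builds the model used in Section \ref{sec.model}.
We want every set of fewer than $\kappa$ coordinates to lie in a support, so that $\DC_{<\kappa}$ holds.
We also want the supports to be well-founded under inclusion, as the finite supports of the Cohen model are.
Pincus \cite{Pincus77} combined dependent choice with a support structure like that of the Cohen model by means of an iteration; see Holy and Schilhan \cite{HS25a,HS25b} for modern treatments.
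We instead add the family of supports generically, in one step.
Condition (2) below is familiar from the orders used by Baumgartner and Shelah \cite{BS87} to construct superatomic Boolean algebras.

Let $V$ be a model of ZFC.
In $V$, fix an infinite regular cardinal $\kappa$ and a set $L\subseteq\kappa$ with $|L|=|\kappa\setminus L|=\kappa$.

\begin{definition}\label{defn.frame}
Let $e$ be a function with domain $D\in[\kappa]^{<\kappa}$ such that $e(u)\in{}^{<\kappa}D$ for each $u\in D$.
Write $u'\prec u$ if $u'\in\ran e(u)$.
The \textit{cone} of $u$ is $\cone u=\{u\}\cup\ran e(u)$.
A set is \textit{closed} if it is a union of finitely many cones, possibly none.
We call $e$ a \textit{frame} if
\begin{enumerate}
\item $\prec$ is transitive and well-founded;
\item the intersection of any two cones is closed.
\end{enumerate}
\end{definition}

In a frame, the union and the intersection of two closed sets are closed.
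The restriction of a frame to a closed set is a frame.
Passing to a larger frame does not change the cone of any old point.

\begin{lemma}\label{lem.frames}
\
\begin{enumerate}
\item[(a)] The union of a chain of fewer than $\kappa$ frames is a frame.
\item[(b)] If frames $e_0$ and $e_1$ agree on $F=\dom e_0\cap\dom e_1$, and $F$ is closed in them, then $e_0\cup e_1$ is a frame.
\item[(c)] Let $e$ be a frame, $u\in\kappa\setminus\dom e$, and $s$ a sequence of length less than $\kappa$ whose range is either $\dom e$ or a closed set.
Then $e\cup\{(u,s)\}$ is a frame.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a) and (b), each cone of the union is a cone of one of the given frames, and this gives condition (1).
In (a), any two points lie in a common frame, which gives condition (2).
In (b), if $u_0\in\dom e_0$ and $u_1\in\dom e_1$, then
$$\cone u_0\cap\cone u_1=(\cone u_0\cap F)\cap(\cone u_1\cap F),$$
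an intersection of two closed sets of the frame $e_0\restriction F$.
In (c), the point $u$ is maximal and $\ran s$ is downward closed, which gives (1).
For $u'\in\dom e$, the set $\cone u\cap\cone u'=\ran s\cap\cone u'$ is closed.
\end{proof}

Let $\mbb{P}$ consist of the pairs $p=(e,c)$ such that $e$ is a frame and $c$ is a finite partial function from $(L\cap\dom e)\times\omega$ to $2$, ordered by reverse inclusion in both coordinates.
We write $\dom p$ for $\dom e$.
Unions of conditions are taken coordinatewise.
If $F$ is closed in $e$, let $p\restriction F=(e\restriction F,c\restriction(F\times\omega))$.

Let $\Gamma$ be the group of all permutations $\pi\in V$ of $\kappa$ with $\pi[L]=L$.
It acts on $\mbb{P}$ by
\begin{equation}
(\pi e)(\pi u)=\pi\circ e(u)\quad\mbox{and}\quad(\pi c)(\pi u,n)=c(u,n).
\end{equation}
Note that $\pi p$ depends only on $\pi\restriction\dom p$.
Let $\fix(E)$ be the pointwise stabilizer of $E$ in $\Gamma$.
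The groups $\fix(E)$ with $E\in[\kappa]^{<\kappa}$ generate a normal filter.
Let $G$ be $\mbb{P}$-generic over $V$, and let $N$ be the resulting symmetric extension.
From now on, $\mbb{P}$-names are hereditarily symmetric, and forcing refers to truth in $N$.
We use the standard facts that $N$ satisfies ZF and that $p$ forces $\varphi(\dot{x})$ if and only if $\pi p$ forces $\varphi(\pi\dot{x})$; see \cite[Chapter 5]{Jech73}.

Let $e_G$ be the union of the frames occurring in $G$.
By Lemma \ref{lem.frames} and genericity, $e_G$ has domain $\kappa$, and each member of $([\kappa]^{<\kappa})^V$ is contained in a cone of $e_G$.
Unless another frame is specified, cones and closed sets now refer to $e_G$.
Every closed set belongs to $V$ and has size less than $\kappa$ there.

\begin{definition}
A closed set $F$ \textit{supports} $x\in N$ if $x$ has a name which is fixed by every member of $\fix(F)$.
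\end{definition}

Each member of $N$ has a closed support.
As usual, $F$ supports anything definable in $N$ from members of $V$ and from sets which $F$ supports.

\begin{lemma}\label{lem.restrict}
Let $F$ be closed, and let $\dot{x}_1,\dots,\dot{x}_n$ be names fixed by $\fix(F)$.
If $N$ satisfies $\varphi(\dot{x}_1^G,\dots,\dot{x}_n^G)$, then some $p\in G$ with $\dom p=F$ forces $\varphi(\dot{x}_1,\dots,\dot{x}_n)$.
\end{lemma}

\begin{proof}
Take $p'\in G$ forcing the statement, with $F\subseteq\dom p'$, and let $p=p'\restriction F$.
Given $q\le p$, take $\pi\in\fix(F)$ which moves $\dom p'\setminus F$ off $\dom q$.
By Lemma \ref{lem.frames}(b), $q\cup\pi p'$ is a condition, and it forces the statement.
So no extension of $p$ forces its negation.
\end{proof}

\begin{lemma}\label{lem.copy}
Let $E\subseteq F$ be closed, let $p\in G$ have domain $F$, and let $Z\in([\kappa]^{<\kappa})^V$.
Then there is a $\pi\in\fix(E)$ such that $\pi p\in G$ and $\pi[F\setminus E]\cap Z=\emptyset$.
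\end{lemma}

\begin{proof}
Given $q\le p$, take $\pi\in\fix(E)$ which moves $F\setminus E$ off $Z\cup\dom q$.
By Lemma \ref{lem.frames}(b), $q\cup\pi p$ is a condition.
The conditions so obtained are dense below $p$.
\end{proof}

We come to the property of $N$ on which the existence of predictors rests.

\begin{theorem}[Interpolation Theorem]\label{thm.interp}
Suppose that $x\in S\in N$, that $F$ supports $x$, and that $D$ supports $S$.
Then there is a family $\Phi\in N$, supported by $D\cap F$, such that $S\in\Phi$ and any two members of $\Phi$ intersect.
\end{theorem}

\begin{proof}
Let $E=D\cap F$.
Take names $\dot{x}$ and $\dot{S}$ for $x$ and $S$, fixed by $\fix(F)$ and $\fix(D)$ respectively.
By Lemma \ref{lem.restrict}, some $p\in G$ with domain $D\cup F$ forces $\dot{x}\in\dot{S}$.
Then $p=p_D\cup p_F$, where $p_D=p\restriction D$ and $p_F=p\restriction F$.
Let $\Phi$ be the value of the name
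\begin{equation}
\dot{\Phi}=\{(\pi\dot{S},\pi p_D):\pi\in\fix(E)\}.
\end{equation}
This name is fixed by $\fix(E)$, and $S\in\Phi$ since $p_D\in G$.

Consider members $(\pi_0\dot{S})^G$ and $(\pi_1\dot{S})^G$ of $\Phi$, where $\pi_i\in\fix(E)$ and $\pi_ip_D\in G$.
By Lemma \ref{lem.copy}, there is a $\sigma\in\fix(E)$ such that $\sigma p_F\in G$ and $\sigma[F\setminus E]$ is disjoint from $\pi_0[D]\cup\pi_1[D]$.
Fix $i<2$.
The map $(\pi_i\restriction D)\cup(\sigma\restriction F)$ is an injection of size less than $\kappa$ which respects $L$ and its complement, so it extends to some $\tau\in\Gamma$.
We have
$$\tau\dot{S}=\pi_i\dot{S},\qquad \tau\dot{x}=\sigma\dot{x},\qquad \tau p=\pi_ip_D\cup\sigma p_F\in G.$$
Since $\tau p$ forces $\tau\dot{x}\in\tau\dot{S}$, it follows that $(\sigma\dot{x})^G\in(\pi_i\dot{S})^G$.
This holds for both values of $i$, so the two sets intersect.
\end{proof}

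The function $e_G$ need not belong to $N$, but an isomorphic copy of it does.
For $u\in L$, let $r_u\in 2^\omega$ be the Cohen real added at $u$.
Define
\begin{equation}
a_u=
\begin{cases}
r_u & \mbox{if } u\in L,\\
\{r_{u'}:u'\in L \mbox{ and } u\prec u'\} & \mbox{if } u\in\kappa\setminus L.
\end{cases}
\end{equation}
The canonical names satisfy $\pi\dot{a}_u=\dot{a}_{\pi u}$.
The map $a:u\mapsto a_u$ is injective.
The only case needing comment is that of distinct $u_0,u_1\notin L$, where we may assume $u_1\notin\cone u_0$.
By Lemma \ref{lem.frames}(c) and genericity, some $u\in L$ has $\ran e_G(u)=\cone u_0$, and then $r_u\in a_{u_0}\setminus a_{u_1}$.

The set $A=\{a_u:u<\kappa\}$ and the function $a_u\mapsto a\circ e_G(u)$ have canonical names fixed by all of $\Gamma$.
So they are in $N$, and so is the family of all $a[F]$ with $F$ closed.
When we say that a function of closed sets $F$ is \textit{coded in $N$}, we mean that the corresponding function of $a[F]$ belongs to $N$.
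For $H\in N$, let $H_F$ be the set of members of $H$ which $F$ supports.
The natural sum of ordinals is written $\oplus$.

\begin{lemma}\label{lem.codes}
\
\begin{enumerate}
\item[(a)] There is an ordinal-valued function $\rho$, coded in $N$, such that $\rho(F')<\rho(F)$ whenever $F'\subsetneq F$ are closed.
\item[(b)] For each $H\in N$, there is a function $F\mapsto(H_F,O_F)$, coded in $N$, such that $O_F$ is a nonempty finite set of injections from $H_F$ into the ordinals.
If $F$ supports $H$, then $F$ supports $H_F$.
\end{enumerate}
\end{lemma}

\begin{proof}
A closed set $F$ is the union of the cones of its finitely many $\prec$-maximal elements.

For (a), let $\rk$ be the rank function of $\prec$, and let $\rho(F)$ be the natural sum of $\omega^{\rk(u)}$ over the maximal elements $u$ of $F$.
Suppose $F'\subsetneq F$ have sets of maximal elements $M'$ and $M$.
Then $M\setminus M'$ is nonempty, and each member of $M'\setminus M$ lies strictly below a member of $M\setminus M'$.
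So the terms coming from $M'\setminus M$ have sum less than the largest term coming from $M\setminus M'$.
Hence $\rho(F')<\rho(F)$.

For (b), choose an ordinal $\delta$ such that whenever a closed set supports a member of $H$, some name of rank less than $\delta$ witnesses this.
In $V$, let $\langle(\dot{x}_\xi,s_\xi):\xi<\eta\rangle$ list all pairs in which $s_\xi\in{}^{<\kappa}\kappa$ and $\dot{x}_\xi$ is a name of rank less than $\delta$ fixed by $\fix(\ran s_\xi)$.
Define
\begin{equation}
J_\xi(a\circ\pi\circ s_\xi)=(\pi\dot{x}_\xi)^G\qquad(\pi\in\Gamma).
\end{equation}
This is well defined, because $a$ is injective and $\pi\dot{x}_\xi$ depends only on $\pi\circ s_\xi$.
The sequence $\langle J_\xi:\xi<\eta\rangle$ has a canonical name fixed by $\Gamma$, so it is in $N$.

Let $F$ be closed.
Each ordering $u_1,\dots,u_n$ of its maximal elements gives a sequence
$$s=\langle u_1\rangle^\frown e_G(u_1)^\frown\cdots{}^\frown\langle u_n\rangle^\frown e_G(u_n),$$
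which is in $V$ and has range $F$.
The finite set of corresponding sequences $a\circ s$ is defined in $N$ from $a[F]$, uniformly in $F$.
For any one of them and any $h\in H$,
\begin{equation}\label{eq.HF}
h\in H_F\iff(\exists\xi<\eta)\ h=J_\xi(a\circ s).
\end{equation}
For the forward direction, use a pair with $s_\xi=s$.
For the converse, if $s=\pi\circ s_\xi$, then $\pi\dot{x}_\xi$ is fixed by $\fix(F)$.
Sending $h$ to the least such $\xi$ is an injection from $H_F$ into $\eta$.
Let $O_F$ be the set of injections obtained from the $n!$ orderings.
The last assertion follows from (\ref{eq.HF}), since $F$ supports $a\circ s$.
\end{proof}

We can now state our substitute for taking the least member of a set of hypotheses.

\begin{definition}
Let $H\in N$, and let $E_0$ be closed.
A nonempty set $C\subseteq H$ in $N$ is \textit{rooted} (over $E_0$) if for all closed $F_1,F_2\supseteq E_0$, whenever $C$ meets both $H_{F_1}$ and $H_{F_2}$, it meets $H_{F_1\cap F_2}$.
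\end{definition}

\begin{proposition}\label{prop.select}
Given $H$ and $E_0$, there are functions $m,\nu\in N$ on the rooted subsets of $H$ such that the following hold.
\begin{enumerate}
\item $m(C)$ is a nonempty finite subset of $C$, and $\nu$ takes values in a well-ordered set.
\item If $C'\subseteq C$ are rooted and $m(C')\ne m(C)$, then $\nu(C)<\nu(C')$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $C$ be rooted.
Among the closed $F\supseteq E_0$ such that $C$ meets $H_F$, take one with $\rho(F)$ least.
By rootedness it is contained in all the others; call it $F(C)$.
Writing $F=F(C)$, let $m(C)$ consist of the members of $C\cap H_F$ at which some $o\in O_F$ attains its minimum on that set.
Let
\begin{equation}
\nu(C)=\Big(\rho(F),\ \bigoplus_{o\in O_F}\min o[C\cap H_F]\Big),
\end{equation}
and order these pairs lexicographically.
By Lemma \ref{lem.codes}, $m$ and $\nu$ are in $N$.

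If $C'\subseteq C$, then $F(C)\subseteq F(C')$.
When this inclusion is proper, the first coordinates give $\nu(C)<\nu(C')$.
Otherwise, each minimum computed for $C$ is at most the corresponding minimum for $C'$.
If they are all equal, then $m(C)=m(C')$, as each $o$ is injective.
If they are not, the second coordinates give $\nu(C)<\nu(C')$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%

\section{Prediction Without Choice for Pairs}\label{sec.model}

We keep the model $N$ of the previous section.
To obtain $\GO^+$ and $\HTtr$ in $N$, we show that the relevant sets of hypotheses are rooted.
We then check which choice principles hold there.

\begin{theorem}\label{thm.GO}
$N$ satisfies $\GO^+$.
\end{theorem}

\begin{proof}
Let $X,K\in N$ and $k_0\in K$, and let $H$ be $K^X$ as computed in $N$.
Let $E_0$ support $X$, $K$ and $k_0$.
We show that each $=^*$-class $C\subseteq H$ is rooted.

Suppose $h_1,h_2\in C$ are supported by closed sets $F_1,F_2\supseteq E_0$, and let $d$ be their distance.
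Let $S$ be the set of members of $H$ within distance $d$ of $h_1$.
Then $F_1$ supports $S$, and $h_2\in S$.
Let $\Phi$ be given by Theorem \ref{thm.interp}, so that $F_1\cap F_2$ supports $\Phi$.
Let $U$ be the union of those members of $\Phi$ which are subsets of $H$ of diameter at most $2d$.
Then $S\subseteq U$.
Since any two members of $\Phi$ intersect, $U$ has diameter at most $4d$.
By Lemma \ref{lem.center}, $z(U)$ is a member of $C$ which is supported by $F_1\cap F_2$.

So Proposition \ref{prop.select} applies to every class.
Each $m(C)$ is a finite subset of $C$ and therefore has finite diameter.
The function $C\mapsto z(m(C))$ is in $N$, and it chooses a member of each class.
\end{proof}

\begin{theorem}\label{thm.trees}
$N$ satisfies $\HTtr$.
\end{theorem}

\begin{proof}
In $N$, let $T$ be a tree and let $k_0\in K$.
Order the views by putting $(t,f)<(t',f')$ if $t<t'$ and $f\subseteq f'$.
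The views then form a tree.
By a \textit{path} we mean a downward closed chain of views which belongs to $N$.
Let $H$ be the set of paths, and let $E_0$ support $T$, its order, and $K$.
All closed sets below are assumed to include $E_0$.

We first prove the following.
\begin{enumerate}
\item[$(*)$] If $B\subseteq B'$ are paths, $D$ supports $B$, and $F$ supports $B'$, then $B$ is contained in a path supported by $D\cap F$.
\end{enumerate}
For a path $Q$, let $[Q]$ be the set of paths which include $Q$.
Apply Theorem \ref{thm.interp} to $B'\in[B]$ to obtain $\Phi$.
Let $B^*$ be the union of all paths $Q$ with $[Q]\in\Phi$.
Any two such paths lie in a common path, so $B^*$ is a path.
It includes $B$ and is supported by $D\cap F$.

Next we prove:
\begin{enumerate}
\item[$(**)$] If $B_1$ and $B_2$ are paths supported by $F_1$ and $F_2$, then $B_1\cap B_2$ is contained in a path supported by $E=F_1\cap F_2$.
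\end{enumerate}
Suppose not.
Take names $\dot{B}_i$ for $B_i$ fixed by $\fix(F_i)$.
By Lemma \ref{lem.codes}, $H$ and $H_E$ have names $\dot{H}$ and $\dot{H}_E$ fixed by $\fix(E)$.
By Lemma \ref{lem.restrict}, some $p\in G$ with domain $F_1\cup F_2$ forces
\begin{equation}\label{eq.nopath}
\dot{B}_2\in\dot{H}, \mbox{ and no member of } \dot{H}_E \mbox{ includes } \dot{B}_1\cap\dot{B}_2.
\end{equation}
By Lemma \ref{lem.copy}, there is a $\pi\in\fix(F_1)$ such that $\pi p\in G$ and $\pi[F_2\setminus F_1]$ is disjoint from $F_1\cup F_2$.
Let $B_3=(\pi\dot{B}_2)^G$ and $F_3=\pi[F_2]$.
The set $F_3$ is closed because $\pi p\in G$, and it supports $B_3$.
Moreover,
\begin{equation}\label{eq.three}
F_3\cap(F_1\cup F_2)=E=F_2\cap(F_1\cup F_3).
\end{equation}
Applying $\pi$ to (\ref{eq.nopath}) shows that $B_3$ is a path and that no member of $H_E$ includes $B_1\cap B_3$.

The paths $B_1\cap B_2$ and $B_1\cap B_3$ are initial segments of the chain $B_1$, so one includes the other.
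Thus $B_1\cap B_i\subseteq B_j$, where $\{i,j\}=\{2,3\}$.
The left side is supported by $F_1\cup F_i$ and the right side by $F_j$.
By $(*)$ and (\ref{eq.three}), some member of $H_E$ includes $B_1\cap B_i$.
This contradiction proves $(**)$.

For a view $w$, let $C_w$ be the set of paths containing $w$.
It is nonempty, as the views $\le w$ form a path, and it is rooted by $(**)$.
If $w<w'$, then $C_{w'}\subseteq C_w$.
Let $m$ and $\nu$ be given by Proposition \ref{prop.select}, and define a predictor in $N$ as follows.
Given $w=(t,f)$, if some view $w'=(t',f')>w$ satisfies $m(C_{w'})=m(C_w)$, let $P(w)=f'(t)$.
Otherwise let $P(w)=k_0$.
All such views $w'$ lie on every path in $m(C_w)$, so they are comparable and give the same value.

Let $v:T\to K$ be in $N$, and write $w(t)=(t,v\restriction T_{<t})$.
Suppose $t<t'$ and $t\in\Err_P(v)$.
Then $m(C_{w(t')})\ne m(C_{w(t)})$, since equality would give $P(w(t))=v(t)$.
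Hence $\nu(C_{w(t)})<\nu(C_{w(t')})$.
So $\Err_P(v)$ has a strictly increasing map into a well-ordered set, and it is therefore well-founded.
\end{proof}

Under DC, Theorem \ref{thm.AC} shows that $\HTseq$ implies AC.
The case $\kappa=\omega$ of our model shows that this implication fails in ZF.

\begin{proposition}\label{prop.seq}
If $\kappa=\omega$, then $N$ satisfies $\HTseq$.
\end{proposition}

\begin{proof}
Closed sets are now finite.
In $N$, let $T$ be a partial order, $k_0\in K$, and $H=K^T$.
Let $E_0$ support these objects, and consider only closed sets which include $E_0$.
For a partial function $f\in N$ from $T$ to $K$, let $[f]=\{h\in H:f\subseteq h\}$.

If $D$ supports $f$ and $[f]$ meets $H_F$, then $[f]$ meets $H_{D\cap F}$.
To see this, apply Theorem \ref{thm.interp} with $S=[f]$.
The partial functions $g$ with $[g]\in\Phi$ are pairwise compatible, and their union, extended by the value $k_0$, is as required.
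Let $\mc{M}(f)$ be the nonempty family of inclusion-minimal $F$ such that $[f]$ meets $H_F$.
It follows that every member of $\mc{M}(f)$ is contained in every $D$ which supports $f$.

For $F\in\mc{M}(f)$ and $o\in O_F$, take the member of $[f]\cap H_F$ on which $o$ is least.
Let $n(f)$ be the set of colorings so obtained.
Let $P(t,f)$ be the common value at $t$ of the members of $n(f)$ if they have one, and $k_0$ otherwise.
By Lemma \ref{lem.codes}, $P\in N$.

Suppose that $v\in H$ and that $\langle t_j:j<\omega\rangle\in N$ is descending.
Let $D$ support both.
Then $D$ supports each $f_j=v\restriction T_{<t_j}$, so each member of each $\mc{M}(f_j)$ is a subset of $D$.
There are finitely many pairs $(F,o)$ with $F\subseteq D$ and $o\in O_F$.
The sets $[f_j]$ increase with $j$.
So for each such pair, either $[f_j]\cap H_F$ is always empty, or its $o$-least member is eventually constant.
Hence $n(f_{j+1})=n(f_j)$ for some $j$.
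Every member of this set extends $f_j$ and so agrees with $v$ at $t_{j+1}$.
Thus $t_{j+1}\notin\Err_P(v)$.
\end{proof}

\begin{theorem}\label{thm.model}
Let $\kappa$ be an infinite regular cardinal in a model $V$ of ZFC.
Then $V$ has a symmetric extension, with the same cardinals up to and including $\kappa$, in which the following hold:
\begin{enumerate}
\item $\GO^+$ and $\HTtr$;
\item $\DC_{<\kappa}$;
\item the reals cannot be well-ordered;
\item some family of pairs has no choice function.
\end{enumerate}
If $\kappa=\omega$, then the extension also satisfies $\HTseq$ and contains an infinite Dedekind-finite set of reals.
\end{theorem}

\begin{proof}
We use $N$.
Theorems \ref{thm.GO} and \ref{thm.trees} give (1), and Proposition \ref{prop.seq} gives $\HTseq$ when $\kappa=\omega$.

For (2) and the preservation of cardinals, we may assume $\kappa>\omega$.
The argument is of a standard kind; compare \cite{Karagila19}.
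The forcing $\mbb{P}$ is dense in $\mbb{P}_0\times\mbb{C}$, where $\mbb{P}_0$ is the poset of frames and $\mbb{C}$ adds Cohen reals indexed by $L$.
Write $V[G]=V[G_0][G_1]$ accordingly.
By Lemma \ref{lem.frames}(a), $\mbb{P}_0$ is ${<}\kappa$-closed, and $\mbb{C}$ has the countable chain condition in $V[G_0]$.
So cardinals up to and including $\kappa$ are preserved.

Let $\langle x_\xi:\xi<\lambda\rangle\in V[G]$ be a sequence of members of $N$, with $\lambda<\kappa$.
In $V[G]$, choose a hereditarily symmetric name for each $x_\xi$.
Deciding these choices over $V[G_0]$, we obtain there countable maximal antichains $W_\xi\subseteq\mbb{C}$ and hereditarily symmetric names $\dot{x}_{\xi,c}$ for $c\in W_\xi$, such that $x_\xi=\dot{x}_{\xi,c}^G$ when $c\in W_\xi\cap G_1$.
This array has size less than $\kappa$, so it lies in $V$.
Hence there is a single $E\in([\kappa]^{<\kappa})^V$ such that $\fix(E)$ fixes all of its names and conditions.
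So the array of values $\dot{x}_{\xi,c}^G$ and the set $G_1\cap\bigcup_\xi W_\xi$ are in $N$, and therefore so is $\langle x_\xi:\xi<\lambda\rangle$.
Thus $N$ is closed under sequences of length less than $\kappa$ in $V[G]$.
As $V[G]$ satisfies AC, this gives $\DC_{<\kappa}$ in $N$.

For (3), we claim that if $u\in L$ and $F$ supports $r_u$, then $u\in F$.
Suppose $u\notin F$, and let $\dot{x}$ be a name for $r_u$ fixed by $\fix(F)$.
Some $p\in G$ with domain $F\cup\cone u$ forces $\dot{x}=\dot{r}_u$.
Lemma \ref{lem.copy} gives $\pi\in\fix(F)$ with $\pi u\ne u$ and $\pi p\in G$.
Then $r_u=r_{\pi u}$, which is false.
Now a support of a well-ordering supports each element of its field.
So each subset of $\{r_u:u\in L\}$ which is well-orderable in $N$ is contained in $\{r_u:u\in L\cap F\}$ for some closed $F$.
This proves (3).
When $\kappa=\omega$, it also shows that $\{r_u:u\in L\}$ is Dedekind-finite in $N$.

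For (4), suppose $g\in N$ is a choice function on the two-element subsets of $A$.
Let $F$ be closed and let $\dot{g}$ be a name for $g$ fixed by $\fix(F)$.
By genericity, there are distinct $u,u'\notin L\cup F$ such that $e_G(u)$ and $e_G(u')$ are empty.
We may assume $g(\{a_u,a_{u'}\})=a_u$.
By Lemma \ref{lem.restrict}, this is forced by some $p\in G$ with domain $F\cup\{u,u'\}$.
The transposition of $u$ and $u'$ fixes both $p$ and $\dot{g}$.
Hence also $g(\{a_u,a_{u'}\})=a_{u'}$, a contradiction.
\end{proof}

\begin{remark}
By (4), the theory $\mathrm{ZF}+\DC_{<\kappa}+\GO^++\HTtr$ proves neither the Boolean Prime Ideal Theorem nor that every set can be linearly ordered.

One may also take $\kappa=L=\omega$ and allow only frames in which every $e(u)$ is empty.
Then every finite set is closed, and $N$ is the basic Cohen model.
Lemma \ref{lem.frames}(c) is then needed only for empty $s$, and the proofs of $\GO^+$, $\HTtr$ and $\HTseq$ are unchanged.
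The Boolean Prime Ideal Theorem holds in that model \cite{HL71}.
So even together with it, these three principles do not imply countable choice.
\end{remark}

%%%%%%%%%%%%%%%%%%%%

\section{Prediction and Well-Ordered Choice}\label{sec.WO}

Let $\ACWO$ be the statement that every well-orderable family of nonempty sets has a choice function.
The model of Theorem \ref{thm.model} has choice functions for all families indexed by an ordinal below $\kappa$.
We show in this section that some bound of this kind is unavoidable in a symmetric extension.

Blass's axiom of \textit{Small Violations of Choice}, SVC, says that there is a set $S$ such that every nonempty set is a surjective image of $S\times\eta$ for some ordinal $\eta$.
It holds in every symmetric extension of a model of ZFC by set forcing \cite{Blass79}.

\begin{theorem}\label{thm.WO}
Assume SVC and $\ACWO$.
If $\HT(\omega^*,K)$ holds for every nonempty $K$, then AC holds.
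In particular, under these two assumptions, each of $\GO^+$ and $\HTtr$ is equivalent to AC.
\end{theorem}

\begin{proof}
Let $S$ witness SVC, and suppose that AC fails.
Then $S$ is not well-orderable.
Let $K$ be the collection of injections from ordinals into $S$.
It is a set by Hartogs' theorem, and it is not well-orderable.
Fix a surjection $\sigma:S\times\eta\to K$ and any predictor $P$ for $\omega^*$ and $K$.
We find a coloring on which $P$ is wrong everywhere.

For $b\in K$, let $K_b$ be the set of members of $K$ which are definable from $\sigma$, $P$, $b$ and ordinals.
It has a well-ordering defined uniformly from $\sigma$, $P$ and $b$, so $K_b\ne K$.
Note that $b'\in K_b$ implies $K_{b'}\subseteq K_b$.
Write $b'\lhd b$ if $b'\in K_b$ and $b\notin K_{b'}$.

Every well-orderable $W\subseteq K$ is contained in some $K_b$.
Indeed, use $\ACWO$ to choose a $\sigma$-preimage of each member of $W$, and let $b$ enumerate the first coordinates of these preimages.
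It follows that $W$ has a strict $\lhd$-upper bound.
For this, take $b'$ with $W\subseteq K_{b'}$, then $c\in K\setminus K_{b'}$, and then $b$ with $b',c\in K_b$.
If $w\in W$, then $w\in K_b$, while $b\in K_w$ would give $c\in K_{b'}$.

By $\ACWO$, choose one element of each rank which occurs in the well-founded part of $\lhd$.
A strict upper bound for the chosen elements cannot lie in the well-founded part.
So the complement $U$ of the well-founded part is nonempty, and it has no $\lhd$-minimal element.
For $b\in U$, let $d(b)$ be the least $b'\in U$ with $b'\lhd b$, in the well-ordering of $K_b$.
The function $d$ is definable from $\sigma$ and $P$.

Fix $b_0\in U$, let $b_{n+1}=d(b_n)$, and let $v(n)=b_n$.
The view at $n$ consists of $n$ and $\langle b_j:j>n\rangle$, so it is definable from $\sigma$, $P$, $b_{n+1}$ and $n$.
Hence the guess at $n$ belongs to $K_{b_{n+1}}$.
But $b_n\notin K_{b_{n+1}}$.
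Thus $\Err_P(v)$ is all of $\omega^*$, which is not well-founded.

The last assertion follows from Observation \ref{obs.GO} and the fact that $\omega^*$ is a tree.
\end{proof}

%%%%%%%%%%%%%%%%%%%%

\section{Open Problems}\label{sec.open}

The proof of Theorem \ref{thm.WO} uses SVC to code a well-orderable set of colors by a single color.
We do not know whether this hypothesis can be removed.

\begin{question}
Does $\mathrm{ZF}+\ACWO+\GO^++\HTtr$ prove AC?
\end{question}

Our models satisfy $\GO^+$ and $\HTtr$ simultaneously, so they say nothing about how these two principles compare.
Does either imply the other in ZF?
Does $\GO$ imply $\GO^+$?

The space which yields AC from the topological prediction theorem comes from a partial order, and it is far from Hausdorff.

\begin{question}
Does statement (4) of Theorem \ref{thm.AC} still imply AC when it is restricted to Hausdorff spaces, or to metric spaces?
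\end{question}

More generally, it would be of interest to describe the classes of partial orders, between trees and the orders of Section \ref{sec.AC}, for which the existence of predictors is equivalent to AC.

\begin{thebibliography}{99}

\bibitem{BV16}
D.~Bajpai and D.~J. Velleman, \emph{Anonymity in predicting the future}, American Mathematical Monthly \textbf{123} (2016), 777--788.

\bibitem{BS87}
J.~E. Baumgartner and S.~Shelah, \emph{Remarks on superatomic Boolean algebras}, Annals of Pure and Applied Logic \textbf{33} (1987), 109--129.

\bibitem{Blass79}
A.~Blass, \emph{Injectivity, projectivity, and the axiom of choice}, Transactions of the American Mathematical Society \textbf{255} (1979), 31--59.

\bibitem{BB75}
L.~Blum and M.~Blum, \emph{Toward a mathematical theory of inductive inference}, Information and Control \textbf{28} (1975), 125--155.

\bibitem{BPP95}
L.~Brailovsky, D.~V. Pasechnik, and C.~E. Praeger, \emph{Subsets close to invariant subsets for group actions}, Proceedings of the American Mathematical Society \textbf{123} (1995), 2283--2295.

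\bibitem{EL75}
P.~Erd\H{o}s and L.~Lov\'asz, \emph{Problems and results on 3-chromatic hypergraphs and some related questions}, Infinite and Finite Sets, Colloq. Math. Soc. J\'anos Bolyai, vol.~10, North-Holland, 1975, pp.~609--627.

\bibitem{Galvin65}
F.~Galvin, \emph{Problem 5348}, American Mathematical Monthly \textbf{72} (1965).

\bibitem{GLR15}
S.~Geschke, R.~Lubarsky, and M.~Rahn, \emph{Choice and the hat game}, RIMS K\^oky\^uroku \textbf{1949} (2015).

\bibitem{Glazer22}
E.~Glazer, \emph{A choiceless box game paradox}, 2022, arXiv:2211.10474.

\bibitem{HL71}
J.~D. Halpern and A.~L\'evy, \emph{The Boolean prime ideal theorem does not imply the axiom of choice}, Proc. Sympos. Pure Math., vol.~13, Part I, American Mathematical Society, 1971, pp.~83--134.

\bibitem{HT08a}
C.~S. Hardin and A.~D. Taylor, \emph{A peculiar connection between the axiom of choice and predicting the future}, American Mathematical Monthly \textbf{115} (2008), 91--96.

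\bibitem{HT08b}
C.~S. Hardin and A.~D. Taylor, \emph{An introduction to infinite hat problems}, Mathematical Intelligencer \textbf{30} (2008), 20--25.

\bibitem{HT09}
C.~S. Hardin and A.~D. Taylor, \emph{Limit-like predictability for discontinuous functions}, Proceedings of the American Mathematical Society \textbf{137} (2009), 3123--3128.

\bibitem{HT13}
C.~S. Hardin and A.~D. Taylor, \emph{The Mathematics of Coordinated Inference: A Study of Generalized Hat Problems}, Springer, 2013.

\bibitem{HS25a}
P.~Holy and J.~Schilhan, \emph{The ordering principle and dependent choice}, 2025, arXiv:2504.02744.

\bibitem{HS25b}
P.~Holy and J.~Schilhan, \emph{The ordering principle and higher dependent choice}, 2025, arXiv:2510.14821.

\bibitem{Jech73}
T.~Jech, \emph{The Axiom of Choice}, North-Holland, 1973.

\bibitem{KS19}
M.~Kada and S.~Shizuma, \emph{Strategic equivalence among hat puzzles of various protocols with many colors}, 2019, arXiv:1911.03114.

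\bibitem{Karagila19}
A.~Karagila, \emph{Preserving dependent choice}, Bulletin of the Polish Academy of Sciences, Mathematics \textbf{67} (2019), 19--29.

\bibitem{Pincus77}
D.~Pincus, \emph{Adding dependent choice}, Annals of Mathematical Logic \textbf{11} (1977), 105--145.

\bibitem{Serafin23}
L.~Serafin, \emph{Ultrafilters, transversals, and the hat game}, 2023, arXiv:2311.07886.

\end{thebibliography}

\end{document}
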